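\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\mathbf f}
\renewcommand{\r}{\mathbf r}
\renewcommand{\c}{\mathbf c}
\newcommand{\g}{\mathbf g}
\renewcommand{\lim}{\mathsf{lim}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Pres}{\mathrm{Pres}}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathbb M}
\newcommand{\TT}{\mathbb T}
\newcommand{\bM}{\mathbf M}
\newcommand{\bK}{\mathbf K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Differential forms, homology theories and $\mathbf{fr}$-codes}
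\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the higher limits of an arbitrary $\f\r$-code by a finite complex of noncommutative differential forms, and use it to determine all homology theories that the $\f\r$-language can express. A non-zero generalized homology group of $BG$ is a natural direct summand of $\lim^i$ of a code if and only if it is $H_m(G;\Z)$ with $m=i=1$ or $m\geq i+2$. In particular, the Schur multiplier and homology with finite coefficients have no codes. On the other hand, $G_{ab}^{\otimes 6}\otimes\Z/2$ has one.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a group, $\g$ the augmentation ideal of $\Z[G]$, and $\Pres(G)$ the category of epimorphisms $F\twoheadrightarrow G$ from free groups. An epimorphism with kernel $R$ determines two ideals
$$\f=(F-1)\Z[F],\qquad \r=(R-1)\Z[F].$$
An \emph{$\f\r$-code} is a finite expression $\c$ built from these two letters by sums, intersections and products. It defines a functor on $\Pres(G)$, whose higher limits $\lim^i\c$, $i\geq1$, are functors of $G$. They are called the \emph{translation} of $\c$. We say that a functor on the category of groups \emph{has a code} if it is isomorphic to some $\lim^i\c$. For example,
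\begin{gather*}
\lim^1(\mathbf{r+ff})=H_1(G),\qquad \lim^1(\mathbf{rr+frf})=H_3(G),\\
\lim^1(\mathbf{rrf+frr})=H_4(G).
\end{gather*}

Limit formulas for homology go back to Quillen \cite{Q89} and Emmanouil and Mikhailov \cite{EM}. The $\f\r$-language was introduced by Ivanov and Mikhailov \cite{IM}. Ivanov, Mikhailov and Pavutnitskiy \cite{IMP} proved that a code has finitely many non-zero limits, and translated the sums of words of length at most three. Two basic problems remained. The first is to translate all codes by one method; the lack of such a method is pointed out in \cite{IMP} and \cite{Mik}. The second is to decide which functors have codes. Golub, Ionin and Mukoseev \cite{GIM} remarked that translations seem to involve homology with integral coefficients only, and they enlarged the alphabet to reach homology modulo $p$ for groups without $p$-torsion. We know of no earlier proof that one of the classical functors has no code.

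We give a uniform formula for translations and solve the second problem for all homology theories.

\begin{thm*}
Let $\EE$ be a spectrum, $k\in\Z$, $i\geq1$, and suppose that the functor $\Psi(G)=\widetilde\EE_k(BG)$ is non-zero. The following are equivalent:
\begin{enumerate}
\item $\Psi\cong\lim^i\c$ for some code $\c$;
\item $\Psi$ is a natural direct summand of $\lim^i\c$ for some code $\c$;
\item $\Psi\cong H_m(-;\Z)$, where $m=i=1$ or $m\geq i+2$.
\end{enumerate}
\end{thm*}

Thus $H_m(G;M)$, for $m\geq 1$ and a non-zero abelian group $M$, has a code exactly when $M\cong\Z$ and $m\neq2$. Stable homotopy in degrees $\geq 2$ and $K$-homology have no codes. Neither do the reduced groups $\widetilde K_k(\Z[G])$, $k\geq2$. The implication (3)$\Rightarrow$(1) follows from \cite{IM}; the new part is (2)$\Rightarrow$(3).

The theorem cannot be explained by an absence of finite coefficients from the language. We also show that, for all groups $G$,
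\begin{multline}\label{rp2}
\lim^4(\f^7+\mathbf{rrfrff+rrffrf+rfrfrf+rfrffr+rffrfr}\\
+\mathbf{frrrff+frrffr+frffrr+ffrrrf+fffrrr})=G_{ab}^{\otimes6}\otimes\Z/2,
\end{multline}
and that any finitely generated abelian group can replace $\Z/2$, for a suitable code and tensor power.

The paper has three parts. In Section \ref{forms} we derive the formula for translations from the standard complex of \cite{IMP} (Theorem \ref{formula}). It presents every translation by finite systems of linear equations in tensor powers of $\g$, although it does not by itself identify the result with a named functor. Its main advantage is that it is functorial for \emph{matrix-valued} homomorphisms. The second part, Sections \ref{strings}--\ref{theories}, uses this to prove the theorem. On a free abelian group, the relevant classes come from the Koszul complex and from the cohomology of a simplicial complex attached to $\c$. After mapping to a group with the homology of a sphere, we replace the Koszul complex by projective modules without coinvariants. This collapses the simplicial complex to one with the cohomology of a sphere or a point. The last part, Section \ref{dictionary}, adds further entries to the dictionary, both positive and negative.

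\section{The complex of differential forms}\label{forms}
Rings need not have a unit. Matrices may be infinite, but each row has finitely many non-zero entries.

\begin{defin}
A \emph{pair} $D$ is a ring $\f(D)$ with a two-sided ideal $\r(D)$. In a \emph{dg pair}, $\f(D)$ is a non-negatively graded dg ring with $\deg d=1$, and $\r(D)$ is a dg ideal. A \emph{representation} of $D$ in $D'$ is a ring homomorphism $\f(D)\to\Mat(\f(D'))$ which takes $\r(D)$ into $\Mat(\r(D'))$. A \emph{dg representation} also respects the grading and $d$, entry by entry.
\end{defin}

A code $\c$ can be evaluated on any pair. This gives an ideal $\c(D)$, and we put $D/\c=\f(D)/\c(D)$. For a dg pair it is a cochain complex. Throughout, $N$ is the number of letters in the expression $\c$. All subexpressions of $\c$ contain $\r^N$, so $D/\c$ does not change when $D$ is replaced by $D/\r^N$.

\begin{lem}\label{matrix}
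A representation takes $\c(D)$ into $\Mat(\c(D'))$. Hence each matrix entry of a dg representation is a chain map $D/\c\to D'/\c$.
\end{lem}
\begin{proof}
This holds for $\f$ and $\r$, and is inherited by sums, intersections and products.
\end{proof}

Let $V$ be a free abelian group with an additive map to a ring $\mathbf b$. Consider the free dg ring
$$\Omega(V)=\bigoplus_{n\geq1}(V\oplus dV)^{\otimes n},\qquad \deg V=0,$$
and let $\r$ be the kernel of the homomorphism $\Omega(V)\to\mathbf b$ that extends the given map and kills $dV$. We call such dg pairs \emph{free}. The main example, denoted by $\Omega_G$, is $V=\mathbf b=\g$.

\begin{lem}\label{homotopy}
Let $\theta,\theta'$ be dg representations of a free pair $\Omega(V)$ in $D'$ which agree on $V$ modulo $\r(D')$. Then their corresponding entries are chain homotopic maps $\Omega(V)/\c\to D'/\c$.
\end{lem}
\begin{proof}
Define $s$ of degree $-1$ by $s(v)=0$, $s(dv)=\theta(v)-\theta'(v)$, and the requirement that
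$$u\longmapsto\begin{pmatrix}(-1)^{|u|}\theta(u)&s(u)\\0&\theta'(u)\end{pmatrix}$$
be multiplicative. All values of $s$ have entries in $\r$. So this is a representation, and $s$ preserves $\c$ by Lemma \ref{matrix}. The maps $ds+sd$ and $\theta-\theta'$ agree on generators, and both satisfy the rule $\xi(uv)=\xi(u)\theta'(v)+\theta(u)\xi(v)$. Hence they are equal.
\end{proof}

Noncommutative forms are a standard tool for studying algebra extensions \cite{CQ}, and Castiglioni and Corti\~nas \cite{CC} compare them with iterated coproducts of rings. We need a version of this comparison that respects all codes.

\begin{thm}\label{formula}
For every code $\c$ and $i\geq1$ there is an isomorphism, natural in $G$,
$$\lim^i\c\cong H^{i-1}(\Omega_G/\c).$$
\end{thm}
\begin{proof}
Let $F^n$ be free on the symbols $x_{\gamma,j}$, $\gamma\in G\setminus\{1\}$, $0\leq j\leq n$, and map $x_{\gamma,j}$ to $\gamma$. Then $F^\bullet$ is the standard complex of the presentation $F^0\twoheadrightarrow G$. The functor $\f$ has zero limits, so \cite[Theorem 2.12, Lemma 4.1]{IMP} gives a natural isomorphism between $\lim^i\c$ and the cohomotopy group $\pi^{i-1}(\f/\c)(F^\bullet)$.

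Let $v_0,\dots,v_n$ be the basis of $\Z^{n+1}$, and let $P^n=\bigoplus_{s\geq1}(\g\otimes\Z^{n+1})^{\otimes s}$. It is a pair, with $\r$ the kernel of the map to $\g$ given by $a\otimes v_j\mapsto a$. The cosimplicial map $(\gamma-1)\otimes v_j\mapsto x_{\gamma,j}-1$ is an isomorphism modulo $\r^N$. Indeed, $1+(\gamma-1)\otimes v_j$ is invertible modulo $\r$, hence modulo $\r^N$, and this provides the inverse. So it remains to compute $\pi^*(P^\bullet/\c)$.

Let $W^n\subset\Z^{n+1}$ be the subgroup of vectors with coordinate sum zero. Identifying $a\otimes v_0$ with $a$, and $\g\otimes W^n$ with $d\g\otimes W^n$, we get $P^n=\bigoplus_q\Omega_G^q\otimes(W^n)^{\otimes q}$. Since $W^n$ is free, induction on the code gives
$$P^n/\c=\bigoplus_{q<N}(\Omega_G/\c)^q\otimes(W^n)^{\otimes q}.$$
The decreasing filtration by $q$ is cosimplicial. On its $q$th quotient the cosimplicial operators act only on $(W^\bullet)^{\otimes q}$.

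The cochains of $P^\bullet$ form a dg ring under the cup product. Let $\chi$ be the dg homomorphism from $\Omega_G$ to this ring with $\chi(a)=a\otimes v_0\in P^0$. In degree $n$ it is the $(0,n)$ entry of the following representation in $P^n$: the element $a$ goes to $\mathrm{diag}(a\otimes v_0,\dots,a\otimes v_n)$, and $da$ goes to the matrix with entries $a\otimes(v_{j+1}-v_j)$ in positions $(j,j+1)$. So $\chi$ preserves $\c$. Filter $\Omega_G/\c$ by degree. On the $q$th quotients, $\chi$ is
$$u\longmapsto u\otimes(v_1-v_0)\otimes\dots\otimes(v_q-v_{q-1}).$$
The normalized complex of $W^\bullet$ is $\Z$ in degree one, generated by $v_1-v_0$. By the Eilenberg--Zilber theorem the displayed map is a quasi-isomorphism. The filtrations are finite, and the assertion follows.
\end{proof}

Call a map between finite sums of the groups $\g^{\otimes n}$, $n\geq 1$, \emph{elementary} if its components are integer combinations of maps that multiply adjacent factors, identities included. Call a subgroup \emph{elementary} if it has the form $\beta(\ker\alpha)$ with $\alpha,\beta$ elementary. Both notions refer to formulas independent of $G$.

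\begin{prop}\label{elementary}
From $\c$ and $i$ one can compute elementary subgroups $B\subset Z$ of a finite sum of tensor powers of $\g$ such that $\lim^i\c=Z/B$ for all $G$.
\end{prop}
\begin{proof}
Put $\omega(a,b)=a\otimes b-ab\in\Omega_G$ and $Y=d\g\oplus(\g\otimes d\g)\oplus\omega(\g\otimes\g)$. Read from the left, a word in the letters $\g,d\g$ splits uniquely into pieces $d\g$, $\g\,d\g$, $\g\,\g$ and possibly a last letter $\g$. Repeated substitution of $\omega(a,b)+ab$ for $a\otimes b$ therefore gives
$$\Omega_G=\g\oplus\bigoplus_{j\geq1}\bigl(Y^{\otimes j}\oplus Y^{\otimes j}\otimes\g\bigr).$$
The terms with $j\geq1$ form $\r$. Thus $\r=Y+Y\Omega_G$, and the terms with $j\geq N$ form $\r^N$. So $\Omega_G/\r^N$ is a finite sum of tensor powers of $\g$, with elementary multiplication and differential.

Elementary subgroups are closed under sums, intersections, and images and preimages by elementary maps. They are also closed under products, because $\ker\alpha\otimes\ker\alpha'=\ker(\alpha\otimes1)\cap\ker(1\otimes\alpha')$ for maps of free abelian groups. Hence each $\c^q\subset(\Omega_G/\r^N)^q$ is elementary. Take $Z=d^{-1}(\c^i)$ and $B=\c^{i-1}+\mathrm{im}\,d$.
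\end{proof}

\begin{rmk}
For $\c=\mathbf{fr+rf}$, the identity $a\,\omega(b,c)=\omega(a,b)\,c+\omega(ab,c)-\omega(a,bc)$ shows that $\Omega_G/\c$ is $\g\oplus(\g\otimes_{\Z[G]}\g)\to d\g$. The first summand maps isomorphically, and we recover the known formula $\lim^1\c=\g\otimes_{\Z[G]}\g$.
\end{rmk}

\section{Strings of matrices}\label{strings}
In this section and the next we fix a code $\c$, an integer $i\geq1$, and a natural transformation
$$\pi:\Phi\longrightarrow\Psi,\qquad\Phi(G)=H^{i-1}(\Omega_G/\c),\quad\Psi(G)=\widetilde\EE_k(BG).$$

Write $[n]=\{1,\dots,n\}$. For $E\subset[n-1]$, let $D(n,E)$ be the free pair on $x_1,\dots,x_n$ in which $\r$ is generated by all $dx_j$ and by the products $x_jx_{j+1}$, $j\in E$. Every code is spanned here by monomials. Whether a monomial lies in $\c$ depends only on which of its subwords lie in $\r$.

For $S\subset[n]$, let $d_S$ apply $d$ to the letters of a word in the positions $S$, and put $x_S=d_S(x_1\cdots x_n)$. The $x_S$ span an acyclic complex, the \emph{cube}. Let
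$$U(n,E)=\{S\mid x_S\in\c\}.$$
This family is closed under supersets and increases with $E$. We identify such families with the subcomplexes of the cube that they span. Let $C(n,E)$ be the quotient of the cube by $U(n,E)$, and put $\Phi(n,E)=H^{i-1}C(n,E)$. This is the group $\widetilde H^{i-2}$ of the simplicial complex $\{S\mid S\notin U(n,E)\}$.

\begin{defin}
A \emph{string of type $(n,E)$ over $G$} is a composable sequence $\bM=(M_1,\dots,M_n)$ of matrices over $\g$ such that $M_1$ has one row, $M_n$ has one column, and $M_jM_{j+1}=0$ for $j\in E$.
\end{defin}

Placing $M_j$ in the block $(j-1,j)$ gives a dg representation $x_j\mapsto M_j$ of $D(n,E)$ in $\Omega_G$. Its corner entry sends $x_S$ to $d_S(M_1\otimes\dots\otimes M_n)$ and induces
$$\bM_*:\Phi(n,E)\longrightarrow\Phi(G).$$
For example, let $t_1,\dots,t_m$ be the basis of $\Z^m$. The matrices of the Koszul complex of the elements $t_a-1$ form a string $\bK$ of type $(m,[m-1])$. Up to sign, their product in $\Omega_{\Z^m}$ is the antisymmetrization of $(t_1-1)\otimes\dots\otimes(t_m-1)$.

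\begin{lem}\label{cut}
Let $\bM$ be the image of a string $\widetilde\bM$ under the fold map $G*G\to G$. Suppose that each of the two retractions $G*G\to G$ kills some matrix of $\widetilde\bM$. Then $\pi\bM_*=0$. In particular, $\pi\bM_*=0$ for every string of type $(n,E)$ with $E\neq[n-1]$.
\end{lem}
\begin{proof}
On $\Psi(G*G)=\Psi(G)\oplus\Psi(G)$ the fold map is the sum of the retractions, and both retractions annihilate $\widetilde\bM_*$. If $j\in[n-1]\setminus E$, lift $M_1,\dots,M_j$ to the first factor and the other matrices to the second.
\end{proof}

\begin{lem}\label{slide}
Let $\bM,\bM'$ be strings of type $(m,[m-1])$. Suppose that there are matrices $\varphi_0,\dots,\varphi_m$ over $\Z[G]$ with $\varphi_0=\varphi_m=1$ and $M_j\varphi_j=\varphi_{j-1}M'_j$. Then $\pi\bM_*=\pi\bM'_*$.
\end{lem}
\begin{proof}
The strings $\bM^{(j)}=(M_1,\dots,M_{j-1},M_j\varphi_j,M'_{j+1},\dots,M'_m)$ connect $\bM^{(1)}=\bM'$ with $\bM^{(m)}=\bM$. The difference $\bM^{(j)}_*-\bM^{(j+1)}_*$ is induced by
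$$\Bigl(M_1,\dots,M_{j-1},\ \begin{pmatrix}M_j\varphi_j&-M_j\end{pmatrix},\ \begin{pmatrix}M'_{j+1}\\ \varphi_jM'_{j+1}\end{pmatrix},\ M'_{j+2},\dots,M'_m\Bigr).$$
The product of the two block matrices vanishes identically. So we still have a string after lifting $\varphi_j$ and the unprimed matrices to the first factor of $G*G$, and the primed matrices to the second. Lemma \ref{cut} applies.
\end{proof}

Let $D_m$ be the free pair on $X_1,\dots,X_m$ for which $\mathbf b$ is the augmentation ideal of the commutative ring $\Z[X_1,\dots,X_m]/(X_1^2,\dots,X_m^2)$. It is multigraded. For a permutation $\sigma$, put $\Des\,\sigma=\{j\mid\sigma(j)>\sigma(j+1)\}$. Let $b_\sigma$ be the antisymmetrization of $X_{\sigma(1)}\cdots X_{\sigma(m)}$ over the group generated by the transpositions of places $(j,j+1)$, $j\in\Des\,\sigma$. The next lemma is a variant of Solomon's descent decomposition \cite{Sol}.

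\begin{lem}\label{descent}
The multilinear part of $D_m/\c$ is isomorphic to $\bigoplus_\sigma C(m,\Des\,\sigma)$, with $x_S$ in the summand $\sigma$ corresponding to $d_Sb_\sigma$.
\end{lem}
\begin{proof}
Consider the multilinear polynomials in a set $J$ of $n$ of the variables. Let $R_E$ consist of those that change sign under the transpositions of places $(j,j+1)$, $j\in E$. The elements $b_\sigma$, now formed for $J$, are a basis, since $b_\sigma$ is its defining monomial plus monomials with fewer inversions. Those with $j\in\Des\,\sigma$ lie in $R_{\{j\}}$ and span a direct summand of the same rank $n!/2$. Hence $R_E$ is spanned by the $b_\sigma$ with $\Des\,\sigma\supset E$.

We show by induction on $\c$ that its multilinear part in the variables $J$ is
$$\bigoplus_{S\subset[n]}d_S\Bigl(\sum_{E:\,S\in U(n,E)}R_E\Bigr)=\mathrm{span}\{d_Sb_\sigma\mid S\in U(n,\Des\,\sigma)\}.$$
The first expression is correct for $\f$ and $\r$. The second is compatible with sums and intersections. For a product, $x_S\in\c_1\c_2$ means that for some $l$ the first $l$ letters form a word of $\c_1$ and the others form a word of $\c_2$. This condition does not depend on whether $l\in E$. Moreover, the products $R_{E_1}R_{E_2}$, over all ways of choosing $l$ variables of $J$ for the first factor, span $R_{E_1\cup(E_2+l)}$. So the first expression is compatible with products. Finally, $d$ acts only on the index $S$.
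\end{proof}

Let $q_a$ be the endomorphism of $\Z^m$ that kills $t_a$ and fixes the other generators. Put $\tau=\prod_a(1-q_a)$. This is an idempotent operator on $\Phi(\Z^m)$ and on $\Psi(\Z^m)$.

\begin{prop}\label{torus}
There is a homomorphism $u:\Phi(\Z^m)\to\Phi(m,[m-1])$ such that $\pi\tau=\pi\bK_*u$.
\end{prop}
\begin{proof}
Let $\theta:G\to GL_n(\Z[G'])$ be a homomorphism that becomes trivial under the augmentation. It restricts to a ring homomorphism $\g\to\Mat(\g')$, and so defines a dg representation $\Omega_\theta$ of $\Omega_G$ in $\Omega_{G'}$.

Fix $a$, write $\Z^m=\langle t\rangle\times H$ with $t=t_a$, and put $G'=(\langle t\rangle*\langle t'\rangle)\times H$. Consider the Magnus-type homomorphism
$$\theta(t)=\begin{pmatrix}1&t'-1\\0&t\end{pmatrix},\qquad\theta(h)=\begin{pmatrix}h&0\\0&h\end{pmatrix}\quad(h\in H),$$
and let $\delta:\Phi(\Z^m)\to\Phi(G')$ be induced by the upper right entry of $\Omega_\theta$. For $\mu,\nu\in\{0,1\}$, let $p_{\mu\nu}:G'\to\Z^m$ fix $H$ and send $t\mapsto t^\mu$, $t'\mapsto t^\nu$. By Mayer--Vietoris, $\Psi(G')$ is generated by the images of $\Psi(\langle t\rangle\times H)$ and $\Psi(\langle t'\rangle\times H)$. Therefore
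$$p_{11}=p_{10}+p_{01}-p_{00}\quad\text{on }\Psi(G').$$
The representations $p_{10}\theta$ and $p_{00}\theta$ are diagonal, so $p_{10}\delta=p_{00}\delta=0$. The representation $p_{11}\theta$ is the conjugate of $\mathrm{diag}(q_a,\mathrm{id})$ by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, so $p_{11}\delta=1-q_a$. Putting $L_a=p_{01}\delta$, we obtain $\pi(1-q_a)=\pi L_a$. Since $L_a$ commutes with $q_b$ for $b\neq a$, iteration gives
$$\pi\tau=\pi L_m\cdots L_1.$$

The operator $L_m\cdots L_1$ is induced by the corner entry of $\Omega_\Lambda$, where $\Lambda(t_a)=1+(t_a-1)J_a$. Here $J_a$ is the matrix $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ acting on the $a$th factor of $(\Z^2)^{\otimes m}$. The $J_a$ commute and have square zero. Hence $\Lambda$ factors through the ring $\mathbf b$ of the pair $D_m$, by $t_a\mapsto1+X_a$ and $X_a\mapsto(t_a-1)J_a$. Lift the first of these maps to a dg homomorphism $\Omega_{\Z^m}\to D_m$. The second defines a dg representation $\eta$ of $D_m$ in $\Omega_{\Z^m}$. By Lemma \ref{homotopy} we may replace $\Omega_\Lambda$ by their composite.

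The corner entry of $\eta$ vanishes outside the multilinear part, and on this part it substitutes $t_a-1$ for $X_a$. The element $b_\sigma$ is a product of antisymmetrizations, one for each decreasing run of $\sigma$. So on the summand $C(m,\Des\,\sigma)$ of Lemma \ref{descent}, the corner entry is induced, up to sign, by the concatenation of the Koszul strings of the runs. This is a string of type $(m,\Des\,\sigma)$. By Lemma \ref{cut}, $\pi$ kills all these terms except the one with $\Des\,\sigma=[m-1]$. Let $u$ be the component in that summand, with the appropriate sign.
\end{proof}

\section{Idempotents}\label{idempotents}
The groups $\Phi(m,[m-1])$ can have torsion and large rank. We now show that little of this survives in a group with no homology below degree $m$.

Let $\MM$ be the semigroup $\langle e,\rho\mid e^2=e\rangle$, whose elements we write as words without $ee$. Regard $\Z\MM$ as a pair, with $\r$ spanned by the words containing $\rho$. Then $\c$ is spanned by a set of words, denoted by $\c(\MM)$. A word is \emph{alternating} if it does not contain $\rho\rho$.

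\begin{defin}
The \emph{height} $h(\c)$ is one plus the least length of an alternating word in $\c(\MM)$.
\end{defin}
The height is finite, because $\c\supset\r^N$.

Let $A_a^+(n)$ be the family of sets $S\subset[n]$ containing a sequence $s_1<\dots<s_a$ of alternating parities with $s_1$ odd. Define $A_a^-(n)$ in the same way, with $s_1$ even. For $a\leq0$ both families consist of all subsets. Let $\nu(S)$ be the largest number of disjoint subwords of $x_S$ that lie in the ideal $\r$ of $D(n,[n-1])$. The empty word has $\nu=0$.

\begin{lem}\label{alternation}
Let $n\geq1$.
\begin{enumerate}
\item $\nu(S)\geq j$ if and only if $S\in A^+_{2j-n}(n)$.
\item The complexes $A_a^\pm(n)$ are acyclic, except for $A_n^+(n)$, which is $\Z$ in degree $n$.
\item For $1\leq a\leq n$, the cohomology of $A_a(n)=A_a^+(n)\cup A_a^-(n)$ is $\Z$ in degree $a$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A subword lies in $\r$ unless it is a single letter $x_j$. An optimal choice is made greedily from the left: take one letter if its position is in $S$, and two letters otherwise. The positions of the single letters form a longest alternating sequence in $S$ with odd first term. If its length is $a$, then $\nu(S)=\lfloor(n+a)/2\rfloor$.

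(2) If membership in a family does not depend on some position, its complex is acyclic. This covers $A_a^-(n)$, and $A^+_a(n)$ for $a\leq0$. Let $a\geq1$ and $n\geq2$. The sets in $A_a^+(n)$ containing $1$ form a subcomplex, isomorphic to $A_{a-1}^+(n-1)$ shifted up by one degree. In the quotient, membership does not depend on position $2$. The claim follows by induction, the case $n=1$ being clear.

(3) We have $A_a^+\cap A_a^-=A_{a+1}$ and $A_n(n)=A_n^+(n)$. Use (2), Mayer--Vietoris and descending induction on $a$.
\end{proof}

Fix $m\geq2$. Consider the quiver with vertices $0,1,\dots,m$ and $1',\dots,(m-1)'$, and arrows
$$x_j,y_j:j-1\to j\quad(1\leq j\leq m),\qquad\alpha_j:j\to j',\quad\beta_j:j'\to j\quad(0<j<m).$$
Call the vertices $1,\dots,m-1$ \emph{full}. Let $\cA$ be the path ring, with paths composed from left to right and trivial paths $e_v$. Give $x_j$ degree $0$ and the other arrows degree $1$. Put $\Theta_j=\alpha_j\beta_j$ and $\Theta_0=\Theta_m=0$. Let $\nabla$ be the derivation of degree one that kills $e_v,\alpha_j,\beta_j$ and satisfies
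$$\nabla x_j=y_j,\qquad\nabla y_j=\Theta_{j-1}x_j-x_j\Theta_j.$$
These are the formulas for the Grassmann connection and its curvature. For $\gamma=\sum_j(\beta_j-\alpha_j)$, a check on generators gives $\nabla^2=-[\gamma^2,-]$. Since $\nabla\gamma=0$, the derivation $d=\nabla+[\gamma,-]$ has square zero. We have
\begin{equation}\label{de}
de_j=\alpha_j+\beta_j,\qquad dx_j=y_j+\beta_{j-1}x_j+x_j\alpha_j,
\end{equation}
where undefined arrows are zero.

Let $\f$ be spanned by the paths of positive length and by $e_1,\dots,e_{m-1}$. Let $\r$ be spanned by the paths containing some $y_j$, $\alpha_j$, $\beta_j$ or $x_jx_{j+1}$. This is a dg pair, in which every code is spanned by paths. Let $\cC$ be the summand of $\cA/\c$ spanned by the paths from $0$ to $m$. These paths are
\begin{equation}\label{paths}
z_1\Theta_1^{l_1}z_2\cdots\Theta_{m-1}^{l_{m-1}}z_m,\qquad z_j\in\{x_j,y_j\},\quad l_j\geq0,
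\end{equation}
and on them $d=\nabla$. The assignment $x_j\mapsto x_j$ is a dg homomorphism of pairs $D(m,[m-1])\to\cA$. It induces
$$\kappa:\Phi(m,[m-1])\longrightarrow H^{i-1}(\cC).$$

Cut a path as $p=p'b_1\cdots b_jp''$, where $b_1,\dots,b_j\in\r$ and $p',p''$ may be trivial. There are $j+1$ cuts. Put $\e_s=1$ if the $s$th cut is at a full vertex, and $\e_s=0$ otherwise. The word $e^{\e_0}\rho e^{\e_1}\cdots\rho e^{\e_j}$, if non-empty, is called a \emph{reading} of $p$.

\begin{lem}\label{reading}
A path \eqref{paths} with a reading in $\c(\MM)$ lies in $\c$. The converse holds for all paths \eqref{paths} other than $x_1\cdots x_m$.
\end{lem}
\begin{proof}
Suppose that $e^{\e_0}\rho\cdots\rho e^{\e_j}\in\c(\MM)$, that $b_1,\dots,b_j\in\r$ are composable paths, and that the $s$th cut is full whenever $\e_s=1$. Then $b_1\cdots b_j\in\c$; for $j=0$ this product means the trivial path at the cut. This follows by induction on the code, since a factorization of the word gives a factorization of the path at one of the cuts. As $\c$ is an ideal, the first assertion follows.

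Now let $p\neq x_1\cdots x_m$. Mark all its arrows $y,\alpha,\beta$. In each maximal run of $x$'s, mark the second, fourth, \dots\ arrow. Count from the right in a run that begins $p$, and from the left in every other run. Assign to each subpath the word obtained by writing $e$ for every full vertex visited and $\rho$ for every marked arrow. This assignment is multiplicative. It takes subpaths in $\f$ to $\MM$, and subpaths in $\r$ to words containing $\rho$. By induction on the code, it takes subpaths in $\c$ to $\c(\MM)$.

It remains to see that the word of $p$ is a reading. Join each marked $x$ to the unmarked $x$ counted just before it. These pairs and the other marked arrows are disjoint subpaths in $\r$. The first of them starts at $0$ exactly when the first arrow of $p$ is marked, and similarly at the other end. Enlarge them to fill the gaps between them. This gives the required cuts.
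\end{proof}

\begin{prop}\label{rankone}
For $1\leq i\leq m$, the group $H^{i-1}(\cC)$ embeds in $\Z$. It vanishes unless $m+i=h(\c)$.
\end{prop}
\begin{proof}
Let $\cC'\subset\cC$ be the subcomplex spanned by the paths containing some $\Theta_j$. We first show that $H^q(\cC')=0$ for $q<m$.

Filter by the number of $\Theta$'s. The graded differential only replaces $x$'s by $y$'s, so we may fix the exponents $l_j$. The $\Theta$'s separate the letters $z_j$ into $b\geq2$ blocks, of lengths $n_1,\dots,n_b$. For a block $v$, define $\nu(v)$ as above, with $y_j$ in place of $dx_j$.

In a reading, the part between consecutive cuts automatically lies in $\r$ unless both cuts are in one block. An inner block $v$ can carry any number of cuts up to $\nu(v)+1$, all of them full; put $\lambda(v)=\nu(v)$. Let $v$ be the first block, and let $v'$ be $v$ without its first letter. This block can carry up to $\nu(v')+1$ full cuts, or a cut at $0$ followed by up to $\nu(v)$ full cuts. Since $\nu(v)-\nu(v')\in\{0,1\}$, both bounds are determined by $\lambda(v)=\nu(v)+\nu(v')$. Define $\lambda$ symmetrically for the last block. By Lemma \ref{reading}, membership of the path in $\c$ depends only on the values of $\lambda$ on its blocks.

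Filter further by the sum of these values. The quotients are direct sums of tensor products of complexes $\{\lambda=\mathrm{const}\}$, one for each block. Each family $\{\lambda\geq\mathrm{const}\}$ is given by a lower bound on $\nu(v)$ or on $\nu(v')$. In the first case Lemma \ref{alternation}(1),(2) applies, and in the second case membership does not depend on one position. So for the $s$th block this family has cohomology $0$, or $\Z$ in degree $n_s$. Consequently $\{\lambda=\mathrm{const}\}$ is homotopy equivalent to a complex of free groups in degrees $\geq n_s-1$. The $\Theta$'s contribute at least $2(b-1)$ to the degree. All cohomology therefore lies in degrees at least
$$\sum_s(n_s-1)+2(b-1)=m+b-2\geq m.$$

It follows that $H^{i-1}(\cC)$ embeds in $H^{i-1}(\cC/\cC')$. The complex $\cC/\cC'$ is the quotient of the cube on $[m]$ by a family $U$, where $S$ corresponds to the path with $y_j$ for $j\in S$ and no $\Theta$'s. Hence $H^{i-1}(\cC/\cC')=H^i(U)$. If $\emptyset\in U$, then $U$ is the whole cube and there is nothing to prove. Otherwise, by Lemma \ref{reading}, $U$ consists of the sets $S$ having a reading in $\c(\MM)$.

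All these readings are alternating. Let $w$ be an alternating word with $j$ letters $\rho$. It is a reading of $S$ exactly when $\nu\geq j$ after the following deletions: delete the first letter of the path if $w$ begins with $e$, and the last letter if $w$ ends with $e$. By Lemma \ref{alternation}(1), this means
$$S\in A^{\pm}_{|w|+1-m}(m),$$
with the sign $+$ when $w$ begins with $\rho$. Here deleting the first letter reverses the parities. Deleting the last letter adds no further restriction, because the last term of the required sequence then has parity opposite to that of $m$.

Since $A_{a+1}^\pm\subset A_a^+\cap A_a^-$, the family $U$ is one of $A_a^+$, $A_a^-$, $A_a$, where $a=h(\c)-m$. Lemma \ref{alternation}(2),(3) completes the proof.
\end{proof}

We will use a theorem of Whitehead \cite[Corollary 2.7]{Wh}: an idempotent ideal which is finitely generated as a right ideal is the trace ideal of a projective left module.

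\begin{prop}\label{factor}
Let $m\geq2$, and let $G$ be a finitely generated group with $H_s(G)=0$ for $0<s<m$. Let $\bM$ be a string of type $(m,[m-1])$ over $G$. Then $\pi\bM_*$ factors through $\kappa$.
\end{prop}
\begin{proof}
The ideal $\g$ is idempotent and finitely generated on either side, so it is the trace of a projective left module $P$. Then $P=\g P$, and every module $L$ with $L=\g L$ is a quotient of a sum of copies of $P$.

Put $Q_0=\Z[G]$ and $Z_0=\g$. Suppose that a projective resolution of $\Z$ is constructed up to $Q_{s-1}$, with last kernel $Z_{s-1}$, where $0<s<m$, and that $Q_r=\g Q_r$ for $0<r<s$. Then $Z_{s-1}/\g Z_{s-1}=H_s(G)=0$. So $Z_{s-1}$ is a quotient of a projective module $Q_s=\g Q_s$. This gives an exact sequence $Q_{m-1}\to\dots\to Q_0\to\Z\to0$.

Let matrices act on row vectors. Then $\bM$ is a complex of free modules in degrees $m,\dots,0$. The identity in degree zero extends to a chain map to $Q_\bullet$ in degrees below $m$. Put $Q_m=\Z[G]$, and define its differential so that the identity in degree $m$ completes this chain map.

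Write $Q_{m-j}$ as the image of an idempotent matrix $\e_j$, with $\e_0=\e_m=1$. For $0<j<m$ the entries of $\e_j$ lie in $\g$, because $Q_{m-j}=\g Q_{m-j}$. The differentials of $Q_\bullet$ become a string $\bM'$ with $M'_j=\e_{j-1}M'_j\e_j$. By Lemma \ref{slide}, $\pi\bM_*=\pi\bM'_*$.

Idempotents lift modulo nilpotent ideals. So, for $0<j<m$, the matrix $\e_j$ lifts to an idempotent matrix $\tilde\e_j$ of degree zero over $\Omega_G/\r^N$. Put $\tilde\e_0=\tilde\e_m=1$ and $X_j=\tilde\e_{j-1}M'_j\tilde\e_j$. Map $\cA$ to block matrices over $\Z\oplus\Omega_G/\r^N$ by
\begin{gather*}
e_j\mapsto\tilde\e_j,\qquad e_{j'}\mapsto1-\tilde\e_j,\qquad\alpha_j\mapsto\tilde\e_j\,d\tilde\e_j,\qquad\beta_j\mapsto d\tilde\e_j\,\tilde\e_j,\\
x_j\mapsto X_j,\qquad y_j\mapsto\tilde\e_{j-1}\,dX_j\,\tilde\e_j.
\end{gather*}
This is a ring homomorphism, since $\tilde\e_j\,d\tilde\e_j\,\tilde\e_j=0$. By \eqref{de} it commutes with $d$ on the $e_v$ and the $x_j$. These generate $\cA$ as a dg ring, so it commutes with $d$ everywhere. It preserves $\f$. It also preserves $\r$, since $X_jX_{j+1}\equiv M'_jM'_{j+1}=0$ modulo $\r$.

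Its corner entry therefore induces a map $H^{i-1}(\cC)\to\Phi(G)$. As $X_j\equiv M'_j$ modulo $\r$, Lemma \ref{homotopy} shows that the composite of this map with $\kappa$ is $\bM'_*$.
\end{proof}

\section{Homology theories}\label{theories}
Let $\TT^m=B\Z^m$ be the torus.

\begin{lem}\label{sphere}
For $m\geq2$ there are a finitely generated group $G$, a homomorphism $\Z^m\to G$ and a homology isomorphism $BG\to S^m$ such that the composite $\TT^m\to S^m$ is homotopic to the collapse onto the top cell.
\end{lem}
\begin{proof}
Let $Y$ be the $(m-1)$-skeleton of $\TT^m$. By the finite form of the Kan--Thurston theorem \cite{KT,Mau}, there is a homology isomorphism $B\Gamma\to Y$ with $B\Gamma$ a finite complex. Every finitely presented group embeds in a finitely presented acyclic group \cite{BDM}; choose such an embedding $\Gamma\subset\Gamma'$. Together with the map $\Gamma\to\Z^m$ induced by $Y\subset\TT^m$, it gives an embedding $\Gamma\subset\Z^m\times\Gamma'$. Put
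$$G=(\Z^m\times\Gamma')*_\Gamma\Gamma'.$$
Then $BG$ is the homotopy pushout of $B(\Z^m\times\Gamma')\leftarrow B\Gamma\to B\Gamma'$. This diagram maps by homology isomorphisms to $\TT^m\leftarrow Y\to*$, whose homotopy pushout is $S^m$.
\end{proof}

\begin{thm}\label{main}
Suppose that $\Psi(G)=\widetilde\EE_k(BG)$ is a non-zero natural direct summand of $\lim^i\c$. Put $m=h(\c)-i$. Then $\Psi\cong H_m(-;\Z)$, and either $m=i=1$ or $m\geq i+2$. Conversely, for every such pair $(m,i)$ there is a code with $\lim^i\c\cong H_m(-;\Z)$.
\end{thm}
\begin{proof}
Let $\iota:\Psi\to\Phi$ and $\pi:\Phi\to\Psi$ satisfy $\pi\iota=1$. For $n\geq1$ put $B_n=\tau\Psi(\Z^n)$. By the stable splitting of the torus, the collapse $\TT^n\to S^n$ identifies $B_n$ with $\widetilde\EE_k(S^n)=\pi_{k-n}\EE$. Proposition \ref{torus} gives
\begin{equation}\label{retract}
\beta=\pi\tau\iota\beta=\pi\bK_*u\iota\beta\qquad(\beta\in B_n).
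\end{equation}
We consider three cases.

\emph{Case $n=1$.} By \eqref{retract}, $B_1$ embeds in $\Phi(1,\emptyset)$. This group is zero unless $i=1$, $dx_1\in\c$ and $x_1\notin\c$, and then it is $\Z$. In that case the representation $x_1\mapsto e$, $dx_1\mapsto\rho$ shows that $\rho\in\c(\MM)$. So $h(\c)=2=n+i$.

\emph{Case $2\leq n\leq i+1$.} A set in $U(n,[n-1])\setminus U(n,\emptyset)$ must omit two adjacent positions. So the kernel of $C(n,\emptyset)\twoheadrightarrow C(n,[n-1])$ lies in degrees at most $n-2<i$. Hence $\Phi(n,\emptyset)\to\Phi(n,[n-1])$ is onto. Regarding $\bK$ as a string of type $(n,\emptyset)$, we get $\pi\bK_*=0$ from Lemma \ref{cut}. Thus $B_n=0$.

\emph{Case $n\geq i+2$.} Take $\Z^n\to G$ as in Lemma \ref{sphere}. The map $B_n\to\Psi(G)$ is injective, because its composite to $\widetilde\EE_k(S^n)$ is an isomorphism. By \eqref{retract} and Proposition \ref{factor}, applied to the image of $\bK$ over $G$, this map factors through a subgroup of $H^{i-1}(\cC)$. By Proposition \ref{rankone}, $B_n$ embeds in $\Z$ and vanishes unless $n+i=h(\c)$.

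So $B_n=0$ for all $n\geq1$ other than $m=h(\c)-i$. For a connected space $X$, the Atiyah--Hirzebruch spectral sequence has the terms $H_n(X;B_n)$, $n\geq1$, in total degree $k$. As $\Psi\neq0$, we have $m\geq1$ and $B_m\neq0$. Hence $B_m\cong\Z$, and $m=i=1$ or $m\geq i+2$. The differentials $d_r$, $r\geq2$, entering and leaving $H_m(X;B_m)$ involve the groups $H_{m+r}(X;B_{m+r-1})$ and, for $r<m$, $H_{m-r}(X;B_{m-r+1})$. These are zero. Therefore $\widetilde\EE_k(X)\cong H_m(X;\Z)$, naturally in $X$.

For the converse, $\lim^1(\mathbf{r+ff})=H_1(G)$. By \cite{IM}, monomials beginning or ending with $\f$ have zero limits. By \cite[Theorem 4.17]{IM},
$$\lim^s(R_{ab}^{\otimes j}\otimes_{\Z[G]}L)=H_{2j-s}(G;L)\qquad(0\leq s<j)$$
for every $G$-module $L$. Since $\r^j\f/(\r^{j+1}+\f\r^j\f)=R_{ab}^{\otimes j}\otimes_{\Z[G]}\g$, we obtain
\begin{equation}\label{even}
\lim^i(\r^{j+1}+\f\r^j\f)=H_{2j+2-i}(G)\qquad(1\leq i\leq j).
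\end{equation}
By Gruenberg's formula \cite{Gr}, $(\r^j\f\cap\f\r^j)/(\r^{j+1}+\f\r^j\f)$ is the constant functor $H_{2j+1}(G)$. Hence
\begin{equation}\label{odd}
\lim^i(\r^j\f+\f\r^j)=\lim^{i+1}(\r^j\f\cap\f\r^j)=H_{2j+1-i}(G)\qquad(1\leq i<j).
\end{equation}
These formulas cover all pairs with $m\geq i+2$.
\end{proof}

This proves the theorem of the Introduction. The proof shows that at most one of the groups $\pi_{k-n}\EE$, $n\geq1$, is non-zero, and that this group is then $\Z$.

\begin{cor}
None of the following functors is a natural direct summand of any $\lim^i\c$: the Schur multiplier $H_2(G)$; the homology $H_m(G;M)$, $m\geq1$, with coefficients in an abelian group $M\not\cong0,\Z$; the reduced stable homotopy groups $\pi_k^s(BG)$, $k\geq2$; the reduced real or complex $K$-homology groups of $BG$.
\end{cor}

\begin{cor}\label{ktheory}
For $k\geq2$, the functor $\widetilde K_k(\Z[G])=\mathsf{coker}\{K_k(\Z)\to K_k(\Z[G])\}$ is not a natural direct summand of any $\lim^i\c$.
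\end{cor}
\begin{proof}
The proof of \eqref{retract} involves only the groups $\Z^n$, $\Z^n*\Z^n$ and $(\Z*\Z)\times\Z^{n-1}$. For these the assembly map is an isomorphism \cite{Wal}, so the functor agrees on them with the homology theory of the $K$-theory spectrum of $\Z$. If it were a summand, $K_{k-n}(\Z)$ would embed in $\Phi(n,[n-1])$. For $n\leq4$ the latter group is torsion-free, being the cohomology of a simplicial complex on at most four vertices. But $K_1(\Z)=\Z/2$, and $K_{4j-1}(\Z)$ has non-zero torsion for all $j\geq1$ \cite{Q76}. One of these groups is $K_{k-n}(\Z)$ with $1\leq n\leq4$.
\end{proof}

\section{Dictionary}\label{dictionary}
We first show that finite coefficients do occur. Let $\Delta$ be a simplicial complex on $[n]$ of dimension $q-1\geq0$. For $S\subset[n]$, let $w_S$ be the word of length $n$ with $\r$ in the positions $S$ and $\f$ elsewhere. Put
$$\c_\Delta=\f^{n+1}+\sum_{S\notin\Delta}w_S.$$
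This imitates the Stanley--Reisner ideal, and the next statement resembles Hochster's formula \cite{Ho}.

\begin{prop}\label{hochster}
For every group $G$, $\ \lim^{q+1}\c_\Delta=G_{ab}^{\otimes n}\otimes\widetilde H^{q-1}(\Delta)$.
\end{prop}
\begin{proof}
In $\Omega_G$ the complex $\f/\f^n=\bigoplus_{0<s<n}(\g\oplus d\g)^{\otimes s}$ is acyclic. So by Theorem \ref{formula} we have to compute $H^q(\f^n/\c_\Delta)$. We have $\f^n/\f^{n+1}=(\g\oplus d\g)^{\otimes n}$, and the image of $\r$ in $\g\oplus d\g$ is $\g^2\oplus d\g$, where $\g^2$ is the square of the ideal $\g$.

Consider the component of $\f^n/\c_\Delta$ with $d$ in the positions $S$. It vanishes if $S\notin\Delta$, so the complex ends in degree $q$. If $S\in\Delta$ and $|S|=q$, it is the tensor product of copies of $\g$ in the positions $S$ and of $\g/\g^2=G_{ab}$ in the other positions. Take a tensor with a factor from $\g^2$ in a position $s\in S$, and place it in the component $S\setminus\{s\}$. Its differential is, up to sign, the same tensor in the component $S$, since the other terms vanish. So in the cokernel of $d$ all factors $\g$ reduce to $G_{ab}$. What remains is the cokernel of the last coboundary of $\Delta$, tensored with $G_{ab}^{\otimes n}$.
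\end{proof}

Every finitely generated abelian group is $H^2$ of a finite two-dimensional complex. The six-vertex triangulation of $\mathbb RP^2$ gives \eqref{rp2}; the ten words correspond to its missing triangles.

Next we give an obstruction of a different kind. Let $q_a$ be the endomorphism of the free power $G^{*n}$ that kills the $a$th factor. The \emph{$n$th cross-effect} of a functor at $G$ is the image of $\prod_a(1-q_a)$ on its value at $G^{*n}$.

\begin{prop}\label{cross}
The $n$th cross-effect of $\lim^i\c$ at any group is a direct sum of $n!$ isomorphic groups.
\end{prop}
\begin{proof}
The augmentation ideal of $G^{*n}$ is the direct sum of the products $\g_{a_1}\cdots\g_{a_s}$ of augmentation ideals of the factors, with $a_j\neq a_{j+1}$. Assign to such a product the list of its indices in order of first appearance. These lists form a semigroup: concatenate and delete repetitions. The augmentation ideal is graded by this semigroup, hence so are $\Omega_{G^{*n}}$, its ideal $\r$, and every code. The differential preserves the grading. The map $q_a$ kills the components whose list contains $a$ and fixes the others. So the cross-effect is the sum of the cohomology groups of the components belonging to the $n!$ complete lists. The symmetric group permutes these transitively.
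\end{proof}

\begin{cor}\label{powers}
For $n\geq2$ and $0\leq j<n$, the Dold--Puppe derived functors $L_j\Lambda^n(G_{ab})$, $L_jS^n(G_{ab})$, $L_j\Gamma^n(G_{ab})$ and the quotient $\gamma_n(G)/\gamma_{n+1}(G)$ have no codes.
\end{cor}
\begin{proof}
At $G=\Z/2$, the $n$th cross-effect of each of the first three functors is $H_j$ of the $n$th derived tensor power of $\Z/2$. This is a vector space over $\Z/2$ of dimension $\binom{n-1}{j}$, which is positive and less than $n!$. At $G=\Z$, the $n$th cross-effect of the last functor is free of rank $(n-1)!$.
\end{proof}

The table summarizes the entries discussed above. A description of all functors that have codes remains open.

\medskip
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||l|}
\hline
\textbf{functor} & \textbf{code}\\ \hline
$H_1(G)$ & $\lim^1(\mathbf{r+ff})$\\ \hline
$H_2(G)$ & none\\ \hline
$H_m(G)$, $m\geq3$ & \eqref{even}, \eqref{odd}; exactly for $1\leq i\leq m-2$\\ \hline
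any other non-zero $\widetilde\EE_k(BG)$ & none\\ \hline
$\widetilde K_k(\Z[G])$, $k\geq2$ & none\\ \hline
$\Lambda^n(G_{ab})$, $S^n(G_{ab})$, $\Gamma^n(G_{ab})$, $n\geq2$ & none\\ \hline
$\gamma_n(G)/\gamma_{n+1}(G)$, $n\geq2$ & none\\ \hline
$G_{ab}^{\otimes n}\otimes\widetilde H^{\dim\Delta}(\Delta)$ & $\lim^{\dim\Delta+2}\c_\Delta$\\ \hline
\end{tabular}
\end{center}

\end{document}
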